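\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Ekeland-Hofer capacities of the real bidisc]{An elementary computation of the first three Ekeland-Hofer capacities of the real bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baracco, Fassina and Pinton that the first three Ekeland-Hofer capacities of the real bidisc $D^2\times D^2\subset\C^2$ are $4$, $3\sqrt3$ and $8$. The proof compares the bidisc with four ellipsoids by means of explicit maps, and uses only the basic properties of the capacities established by Ekeland and Hofer.
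\end{abstract}
\subjclass[2020]{Primary 53D05. Secondary 53D35}
\keywords{Ekeland-Hofer capacities, Lagrangian bidisc, symplectic embeddings.}
\maketitle

\section{Introduction and Main Result}

Gromov's non-squeezing theorem \cite{G85} showed that volume is not the only obstruction to a symplectic embedding. Many of the finer obstructions are expressed by symplectic capacities, numerical invariants that cannot decrease under embeddings. Ekeland and Hofer \cite{EH89,EH90} constructed a sequence $c_1\le c_2\le\cdots$ of capacities by a minimax procedure on the loop space of $\C^n$. Their definition is rarely practical for computations.

Give $\C^2$ the coordinates $z_j=x_j+iy_j$ and the form $dx_1\wedge dy_1+dx_2\wedge dy_2$, and write $x=(x_1,x_2)$, $y=(y_1,y_2)$. This paper concerns the real, or Lagrangian, bidisc
\[
P:=D^2\times D^2=\{x+iy\in\C^2 \mid |x|<1,\ |y|<1\}.
\]
We give a new proof of the following result of Baracco, Fassina and Pinton \cite{BFP20} (see Theorems \ref{c13} and \ref{c2}).

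\begin{maintheorem}
The real bidisc satisfies
\[
c_1(P)=4,\qquad c_2(P)=3\sqrt3,\qquad c_3(P)=8.
\]
\end{maintheorem}

The value of $c_1$ was found earlier by Artstein-Avidan and Ostrover \cite{AO14}. The proof in \cite{BFP20} works in the loop space. It computes the pseudoindex of a nonlinear family of loops, estimates the action through Fourier coefficients, and obtains strict lower bounds from two further variational arguments.

A second proof, indicated in \cite{BFP20}, rests on the work of Ramos \cite{R17}. He identifies $P$ with a concave toric domain, and then embeds it into the ellipsoid $E(4,3\sqrt3)$ by a theorem of Cristofaro-Gardiner \cite{CG19}, which depends on holomorphic curves. From the toric model one can also compute the capacities of Gutt and Hutchings \cite{GH18}. To return from these to the Ekeland-Hofer capacities requires a Floer-theoretic comparison (see \cite{GR24} and the discussion in \cite[Section 1.2.2]{LZ26}).

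The proof below needs no analysis in the loop space, no toric model of $P$ and no holomorphic curves. From \cite{BFP20} we keep the general plan: each $c_k(P)$ is the length of a closed billiard orbit in the disc, so rough bounds suffice to identify it. We obtain all the bounds from four ellipsoids, with maps given by explicit formulas:
\[
c_1(P)\le2\sqrt5,\qquad \frac{4\pi}3\le c_2(P)\le\frac{28}5,\qquad 2\pi<c_3(P)\le4\sqrt5 .
\]

The main new point is the embedding behind the bound $28/5$. It is the composition of two maps of known types. The first is a closed formula for action-angle coordinates of a smoothed billiard in an interval. Such coordinates were used for Lagrangian products by Ramos and Sepe \cite{RS19} (see also \cite[Section 4]{LMS13}). The second is a nonlinear variant of symplectic wrapping \cite{LM95,T95,S05}.

Section \ref{background} lists the facts that we quote. In Section \ref{approx} we prove that the capacities of $P$ are billiard lengths. Section \ref{capacities} contains the embeddings and the proof of the Main Theorem, and Section \ref{applications} records two consequences.

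\section{Background}\label{background}

\subsection{Properties of the capacities}
For $a,b>0$ let
\[
E(a,b):=\Big\{z\in\C^2 \Bigm| \frac{\pi|z_1|^2}a+\frac{\pi|z_2|^2}b<1\Big\},\qquad B(a):=E(a,a).
\]
Suppose that $U=\{H<0\}$, where $H$ is smooth and $\nabla H\ne0$ on $\partial U$. A \emph{closed characteristic} of $\partial U$ is a solution $z\colon\R/T\Z\to\partial U$ of $\dot z=i\nabla H(z)$, where $T>0$ need not be the minimal period. Its \emph{action} is $\frac12\int_0^T(x\cdot\dot y-y\cdot\dot x)\,dt$.

We use the following properties from \cite{EH89,EH90}. Here $U$ and $V$ are bounded convex open subsets of $\C^2$ containing the origin.
\begin{enumerate}
\item[(C1)] If $U$ embeds symplectically into $V$, then $c_k(U)\le c_k(V)$.
\item[(C2)] $c_k(rU)=r^2c_k(U)$ for $r>0$.
\item[(C3)] $c_k(E(a,b))$ is the $k$-th smallest of the numbers $a,2a,\dots,b,2b,\dots$, counted with repetitions.
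\item[(C4)] If $\partial U$ is smooth, then $c_k(U)$ is the action of a closed characteristic of $\partial U$.
\end{enumerate}
Property (C1) is the usual consequence of monotonicity under inclusion and invariance under compactly supported symplectomorphisms. Indeed, by the extension after restriction principle \cite{EH89,S05}, an embedding of $U$ agrees with such a symplectomorphism on $rU$ for any given $r<1$, and one lets $r\to1$.

\subsection{The length spectrum of the disc}
For positive integers $m,n$ put $\ell(m,n):=2n\sin(m\pi/n)$, and let
\[
\Sigma:=\{\ell(m,n)\mid m\ge1,\ n\ge2m\}\cup\{2\pi m\mid m\ge1\}.
\]
These are the lengths of the closed billiard orbits in the unit disc, including those that glide along the boundary. For fixed $m$, the numbers $\ell(m,n)$ with $n\geq 2m$ increase from $4m$ towards $2\pi m$. For $m=1$ they begin with $4$, $3\sqrt3$, $4\sqrt2$. For $m=2$ they begin with $8$ and $10\sin(2\pi/5)>9$. Hence
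\begin{equation}\label{gaps}
\Sigma\subset\{4,\,3\sqrt3\}\cup[4\sqrt2,\,2\pi]\cup\{8\}\cup(9,\infty).
\end{equation}

\section{Approximation by smooth convex domains}\label{approx}

The relation between characteristics of Lagrangian products and billiards is well known \cite{AO14}. Since $\partial P$ has corners, we prove in full the statement that we need.

\begin{proposition}\label{spectrum}
For every $k$ we have $c_k(P)\in\Sigma$.
\end{proposition}

\begin{proof}
Let $T:=c_k(P)$, which is positive and finite by (C1) and (C3). For integers $N\ge2$ set $P_N:=\{|x|^{2N}+|y|^{2N}<1\}$. Since $P_N\subset P\subset2^{1/(2N)}P_N$, we have $T_N:=c_k(P_N)\to T$. By (C4) there is a closed characteristic $(x^N,y^N)$ of $\partial P_N$ with action $T_N$, which solves
\[
\dot x^N=-2\mu_Ny^N,\quad \dot y^N=2\lambda_Nx^N,\qquad \lambda_N:=|x^N|^{2N-2},\quad\mu_N:=|y^N|^{2N-2}.
\]
The integrand of the action is $\lambda_N|x^N|^2+\mu_N|y^N|^2=1$, so the period is $T_N$.

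The functions $\lambda_N,\mu_N$ take values in $[0,1]$. Along a subsequence they converge weak-$*$ in $L^\infty(\R)$ to functions $\lambda,\mu$, and the curves converge locally uniformly to a $T$-periodic Lipschitz curve $(x,y)$ in $\partial P$. Almost everywhere we have $\lambda|x|^2+\mu|y|^2=1$, with $\lambda=0$ where $|x|<1$ and $\mu=0$ where $|y|<1$. Thus, almost everywhere,
\[
\dot x=-2\mu y,\qquad\dot y=2\lambda x,\qquad\lambda+\mu=1.
\]
It follows that $L:=x_1y_2-x_2y_1$ is constant, and that $h:=|x|^2-|y|^2$ is of class $C^1$ with $\dot h=-4\,x\cdot y$. For the rest of this proof we regard $x$ and $y$ as the complex numbers $x_1+ix_2$ and $y_1+iy_2$, so that $\bar xy=x\cdot y+iL$.

If $|L|=1$, then $|x|=1$ and $y=iLx$. Differentiating gives $\lambda=\mu=\frac12$. So $x$ runs along the unit circle in a fixed direction with speed one, and $T$ is a multiple of $2\pi$.

Otherwise $L=\cos\alpha$ with $0<\alpha<\pi$. At a zero of $h$ we have $|x|=|y|=1$, so $x\cdot y=\pm\sin\alpha$ and the zero is simple. On a component of $\{h<0\}$, the unit vector $y$ is constant and $\dot x=-2y$. The component is therefore bounded, and at its left endpoint $\bar xy=\sin\alpha+i\cos\alpha$. At that endpoint
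\[
|x-2ty|^2=1-4t\sin\alpha+4t^2,\qquad x-2y\sin\alpha=e^{-2i\alpha}x .
\]
Hence the component has length $\sin\alpha$, and across it $x$ is multiplied by $e^{-2i\alpha}$. In the same way each component of $\{h>0\}$ has length $\sin\alpha$, and on it $x$ is constant. The two kinds of components alternate. So $T=2n\sin\alpha$ for a positive integer $n$ with $e^{2in\alpha}=1$. Then $\alpha=m\pi/n$ with $0<m<n$, and $T=\ell(m,n)=\ell(n-m,n)\in\Sigma$.
\end{proof}

\section{The first three capacities of the real bidisc}\label{capacities}

We begin with the lower bounds. Sharp embeddings of this kind are known \cite{R17}, but two simple maps are enough here.

\begin{proposition}\label{lower}
We have $c_2(P)\ge4\pi/3$ and $c_3(P)>2\pi$.
\end{proposition}

\begin{proof}
In the unitary coordinates $w_1=(z_1+iz_2)/\sqrt2$, $w_2=(z_1-iz_2)/\sqrt2$ we have $\sqrt2|x|=|w_1+\bar w_2|$ and $\sqrt2|y|=|w_1-\bar w_2|$. Therefore
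\[
\max(|x|^2,|y|^2)\le\tfrac12(|w_1|+|w_2|)^2\le\tfrac32|w_1|^2+\tfrac34|w_2|^2 .
\]
So $P$ contains a unitary image of $E(2\pi/3,4\pi/3)$, whose second capacity is $4\pi/3$.

Next, embed the unit ball $B(\pi)$ symplectically by
\[
X_j=\sin x_j,\qquad Y_j=y_j/\cos x_j\qquad(j=1,2).
\]
Since $\cos^2x_j\ge1-|x|^2>|y|^2$, we have $|Y|<1$. Since $|X|<1$ on the compact set $\{|x|\le1\}$, there is $\kappa<1$ with $|X|<\kappa$ on that set. The image thus lies in $(\kappa D^2)\times D^2$, which is linearly symplectomorphic to $\sqrt\kappa\,P$. Hence $2\pi=c_3(B(\pi))\le\kappa\,c_3(P)$.
\end{proof}

For the upper bounds we use the polar coordinates $\rho\ge0$, $\theta\in\R/4\Z$ on $\C$ given by
\[
z=\sqrt{4\rho/\pi}\;e^{i\pi\theta/2}.
\]
Then $\pi|z|^2=4\rho$ and the area form is $d\rho\wedge d\theta$. The next lemma folds a strip so that its two halves cover two opposite half-planes. It is an explicit version of the construction in \cite[Section 3]{RS19}, with the classical P\"oschl-Teller potential $1/\cos^2$.

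\begin{lemma}\label{fold}
Let $S=\R\times(-1,1)$, with coordinates $(q,p)$ and form $dq\wedge dp$. There are symplectic embeddings $\sigma_\eps\colon S\to\C$, $\eps>0$, such that, as $\eps\to0$,
\begin{itemize}
\item $\rho\circ\sigma_\eps\to|q|$ locally uniformly on $S$;
\item $\theta\circ\sigma_\eps\to p$ on $\{q>0\}$ and $\theta\circ\sigma_\eps\to2-p$ on $\{q<0\}$, locally uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\eta=\pi p/2$ and
\[
R=\sqrt{q^2+\frac{\eps^2}{\cos^2\eta}},\qquad\zeta=q\cos\eta+iR\sin\eta,\qquad\sigma_\eps=\frac{2\zeta}{\sqrt{\pi(R+\eps)}} .
\]
This map is smooth, and $|\zeta|^2=R^2-\eps^2$ gives $\rho=R-\eps$. The value of $\sigma_\eps$ determines in turn $R$, $\zeta$, $\eta$ and $q$, so $\sigma_\eps$ is injective. The limits follow from $R\to|q|$.

Where $q\ne0$, differentiate the identity $\sqrt{R^2-\eps^2}\,\sin(\pi\theta/2)=R\sin\eta$ and take the wedge product with $dR=d\rho$. This yields
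\[
(\operatorname{Re}\zeta)\,d\rho\wedge d\theta=R\cos\eta\;dR\wedge dp=q\cos\eta\;dq\wedge dp .
\]
Since $\operatorname{Re}\zeta=q\cos\eta$, the map is symplectic where $q\ne0$, and so everywhere by continuity.
\end{proof}

\begin{theorem}\label{c13}
We have $c_1(P)=4$ and $c_3(P)=8$.
\end{theorem}

\begin{proof}
Fix $0<r<1$. On the compact set $r\overline P$ we have $2|x_1|+|x_2|\le r\sqrt5$. For small $\eps$, the map $(z_1,z_2)\mapsto(\sigma_\eps(x_1,y_1),\sigma_\eps(x_2,y_2))$ therefore embeds $rP$ into
\[
\{2\rho(z_1)+\rho(z_2)<\sqrt5\}=E(2\sqrt5,4\sqrt5).
\]
Applying (C1)--(C3) and letting $r\to1$, we obtain $c_1(P)\le2\sqrt5<3\sqrt3$ and $c_3(P)\le4\sqrt5<9$. Also $c_3(P)>2\pi$ by Proposition \ref{lower}. Both values now follow from Proposition \ref{spectrum} and \eqref{gaps}.
\end{proof}

The same map sends $rP$ into $B(4\sqrt2)$. This just fails to determine $c_2(P)$, because $4\sqrt2\in\Sigma$. To do better, we fold only the first coordinate and wrap the second.

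\begin{proposition}\label{ball}
For every $0<r<1$, the domain $rP$ embeds symplectically into $B(28/5)$.
\end{proposition}

\begin{proof}
On the half-disc $\{\rho\ge0,\ \rho^2+s^2<1\}$ consider the functions
\[
u(\rho,s):=\sqrt{\rho^2+(s+2)^2},\qquad g:=2(u-\rho)-\tfrac{29}{20}.
\]
Thus $u$ is the distance from $(0,-2)$. The tangents from this point to the unit circle make an angle $\pi/6$ with the $s$-axis, so the partial derivatives of $u$ satisfy
\begin{equation}\label{grad}
u_\rho^2+u_s^2=1,\qquad0\le u_\rho\le\tfrac12,\qquad u_s\ge\tfrac{\sqrt3}2 .
\end{equation}
Using the Cauchy-Schwarz inequality, $(u-\frac83)^2\ge0$ and $u^2\le5+4s$, we find
\begin{align*}
u-\rho&\ge\tfrac12\rho+\tfrac{\sqrt3}2(s+2)-\rho\ge\sqrt3-1,\\
u+\rho&\le\tfrac43+\tfrac3{16}u^2+\rho\le\tfrac43+\tfrac{15}{16}+\big(\tfrac34s+\rho\big)\le\tfrac43+\tfrac{15}{16}+\tfrac54=\tfrac{169}{48}.
\end{align*}
Consequently
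\begin{equation}\label{range}
g\ge2\sqrt3-2-\tfrac{29}{20}>0,\qquad4\rho+g\le\tfrac{169}{24}-\tfrac{29}{20}=\tfrac{671}{120}<\tfrac{28}5 .
\end{equation}

\emph{The wrapping map.} On $W:=\{(z,s+i\tau)\in\C^2\mid\rho(z)^2+s^2<1,\ |\tau|<1\}$ define
\[
\Phi(z,s+i\tau):=\Big(e^{-i\pi tg_\rho/2}\,z,\ \sqrt{g/\pi}\;e^{2\pi it}\Big),\qquad t:=\frac\tau{g_s},
\]
where $g$ and its derivatives are evaluated at $(\rho(z),s)$. By \eqref{grad} and \eqref{range}, this is a smooth map into $B(28/5)$. Differentiating $t\,dg=tg_\rho\,d\rho+\tau\,ds$ shows that, for $z\ne0$, the pullback of the standard form is
\[
d\rho\wedge d(\theta-tg_\rho)+dg\wedge dt=d\rho\wedge d\theta+ds\wedge d\tau .
\]
By continuity, $\Phi$ is a symplectic immersion on all of $W$.

Suppose that two distinct points of $W$ have the same image. They have the same $\rho$ and the same $g$, hence the same $s$, and $t-t'$ is a nonzero integer. Since $\tau-\tau'=2u_s(t-t')$ and $|\tau-\tau'|<2$, this integer is $\pm1$ by \eqref{grad}. We order the points so that it is $1$. As $g_\rho=2u_\rho-2$, we get
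\begin{equation}\label{double}
\tau-\tau'=2u_s,\qquad\text{and}\qquad\theta-\theta'\equiv2u_\rho\pmod 2\quad\text{if }\rho>0 .
\end{equation}

\emph{Injectivity after folding.} For small $\eps$, the map $\sigma_\eps\times\id$ sends $r\overline P$ into $W$. It remains to show that $\Phi\circ(\sigma_\eps\times\id)$ is injective on $r\overline P$ for small $\eps$.

If not, there are a sequence $\eps\to0$ and pairs of points of $r\overline P$ whose images under $\sigma_\eps\times\id$ satisfy \eqref{double}. A subsequence of these pairs converges to a pair $(x,y),(x',y')\in r\overline P$ with $|x_1|=|x_1'|=:\rho$ and $x_2=x_2'=:s$. We claim that, at this point $(\rho,s)$,
\[
|y_1|+|y_1'|\ge2u_\rho,\qquad|y_2|+|y_2'|\ge2u_s .
\]
The second inequality is immediate from \eqref{double}. The first is trivial if $\rho=0$, because then $u_\rho=0$. If $\rho>0$, then Lemma \ref{fold} and \eqref{double} give $\pm y_1\pm y_1'\in2u_\rho+2\Z$ for some choice of signs. Since $0\le2u_\rho\le1$, every element of $2u_\rho+2\Z$ has absolute value at least $2u_\rho$, and the claim follows. The triangle inequality now gives
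\[
2r\ge|y|+|y'|\ge\sqrt{(|y_1|+|y_1'|)^2+(|y_2|+|y_2'|)^2}\ge2\sqrt{u_\rho^2+u_s^2}=2,
\]
which contradicts $r<1$.
\end{proof}

\begin{theorem}\label{c2}
We have $c_2(P)=3\sqrt3$.
\end{theorem}

\begin{proof}
By (C3), $c_2(B(a))=a$. Propositions \ref{lower} and \ref{ball}, with $r\to1$, give
\[
4<\frac{4\pi}3\le c_2(P)\le\frac{28}5<4\sqrt2 .
\]
By Proposition \ref{spectrum} and \eqref{gaps}, the only possible value is $3\sqrt3$.
\end{proof}

\begin{remark}
The choice of $u$ comes from a packing picture. After folding, the $y$-discs form a row of unit discs in the $(\theta,\tau)$-plane, centered at the points of $2\Z\times\{0\}$. Wrapping stacks copies of this row, each displaced from the previous one by $2\nabla u$. A unit vector $\nabla u$ may tilt by up to $\pi/6$, from the square packing to the hexagonal one, without creating overlaps. At $\rho=0$, where the angle $\theta$ is not controlled, we keep it vertical. The untilted choice $u=s$ leads to $4\sqrt2$, and the distance from $(0,-2)$ gives the required gain.
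\end{remark}

\section{Applications}\label{applications}

Only (C1)--(C4) were used above, so the result does not depend on how the capacities are constructed.

\begin{corollary}
Any functions $c_1,c_2,c_3$ on the bounded convex open neighborhoods of the origin in $\C^2$ that satisfy \textup{(C1)--(C4)} take the values $4$, $3\sqrt3$, $8$ on $P$.
\end{corollary}

We also recover the following rigidity statement from \cite[Section 5]{BFP20}, by the argument given there.

\begin{corollary}
If the complex bidisc $\Delta^2=\{|z_1|<1,\ |z_2|<1\}$ embeds symplectically into $rP$, then $r^2\ge3\pi/8>1$.
\end{corollary}

\begin{proof}
By \cite{EH90} we have $c_3(\Delta^2)=3\pi$, while $c_3(rP)=8r^2$.
\end{proof}

\end{document}
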